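\documentclass[a4paper,10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\wV}{\widetilde{V}}
\newcommand{\wR}{\widetilde{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\mathrm{re}}
\newcommand{\im}{\mathrm{im}}
\DeclareMathOperator{\mult}{mult}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title{A short proof of the characterization of root systems \\ by denominator formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The exponents in the denominator formula of a finite root system lie on a
sphere, and those for an irreducible affine root system lie on a paraboloid.
Aoki and Kawanoue proved that these properties single out the denominators
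among products of binomials $1-e^{s}$.
We give one short argument for both cases.
If the exponents of a product lie on such a quadric, then each non-isotropic
factor makes the whole product anti-invariant under a reflection.
The axioms of a root system follow because the product determines its factors.
\end{abstract}

\bigskip

\noindent
\underline{\textbf{Notation}}

\smallskip

\noindent
The symbols $\NN_0$, $\ZZ$ and $\RR$ stand for the non-negative integers, the
integers and the reals, and $\sqcup$ marks a disjoint union.
Formal exponentials satisfy $e^{\lambda}e^{\mu}=e^{\lambda+\mu}$ and $e^0=1$.
The \emph{support} of a formal sum $G=\sum a_\lambda e^\lambda$ is
$\{\lambda \mid a_\lambda\neq0\}$, and its \emph{part on} a set $L$ is
$\sum_{\lambda\in L}a_\lambda e^\lambda$.
We write $G\doteq G'$ if $G=ae^{\mu}G'$ for some real $a\neq0$ and some vector
$\mu$.
For a map $m$ from a real vector space to $\NN_0$ we put
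\[
 S(m):=\{v \mid m(v)\neq0\},\qquad
 \overline{m}(v):=m(v)+m(-v),\qquad
 F(m):=\prod_{s\in S(m)}(1-e^{s})^{m(s)},
\]
and $\Lambda(m)$ denotes the support of $F(m)$.
Infinite products are explained in \S\ref{ss:Fstat}.

\section{Introduction}

The Weyl denominator formula of a reduced finite root system $R$ reads
\begin{equation}
\label{eq:Weyl}
 \prod_{\alpha\in R^+}(1-e^{\alpha})
 =\sum_{w\in W(R)}(\det w)\,e^{\rho-w(\rho)} .
\end{equation}
All exponents on the right have the same distance from the Weyl vector $\rho$.
For an irreducible reduced affine root system, the Macdonald identity puts the
exponents on a paraboloid in a similar way.
Aoki and Kawanoue \cite{AK} discovered the converse: if $\Lambda(m)$ lies on a
sphere or on a paraboloid, then $F(m)$ is a denominator, up to a monomial.
The precise statements are Theorems \ref{theo:F} and \ref{theo:A} below.

Their proof starts from the fact that a line meets these quadrics at most twice.
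For each non-isotropic factor $1-e^\alpha$ they choose a generic linear form
vanishing at $\alpha$.
They then obtain reducedness, integrality and invariance under reflection from
three successive examinations of the expansion.
The last two require a description of all terms on the line through a minimal
counterexample.
These steps are then adapted to the paraboloid, and the properness of the Weyl
group action comes from a separate study of the structure of affine root systems.

We use the same fact, but on all lines parallel to $\alpha$ simultaneously.
Since $1-e^\alpha$ divides $F(m)$, the coefficients on each coset of
$\ZZ\alpha$ add up to zero.
A coset carries at most two terms.
Hence the terms of $F(m)$ fall into pairs with opposite coefficients, whose
exponents are mirror images and differ by an integral multiple of $\alpha$.
The mirror symmetry gives the reflection axiom, and the integral multiple gives
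the integrality axiom.
Reducedness holds because a sum of two exponentials has no double zero.
The sphere and the paraboloid are handled together.
In the affine case the same symmetry also gives properness, since it shows that
the Weyl group preserves a discrete set, namely a projection of $\Lambda(m)$.

Besides the observation about lines, we take from \cite{AK} the device of
replacing $s$ by $-s$ in a factor.
Lemma \ref{lemm:factor} is the classical comparison of lowest terms in an Euler
product, and its part (b) isolates an idea in their proof of integrality.
Our pairing of terms is a formal counterpart of a theorem of Wang and Williams
\cite[Theorem 2.1]{WW}.
They showed with the Laplace operator that an orthogonal modular form of
singular weight which vanishes on a quadratic divisor has a simple zero there
and is anti-invariant under the associated reflection.
Closely related are Wang's theorem that theta blocks of singular weight come
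from root systems \cite{Wa}, and its extension to theta quotients \cite{SWW}.
Those works concern holomorphic functions attached to integral lattices, and we
do not use them.
Here neither a lattice nor convergence is assumed.

Our derivation of the root system axioms quotes no result.
As in \cite{AK}, the classical formulae of Weyl and Macdonald serve for the
opposite implications and for identifying the exponents of the isotropic factors.

In \S2 we state the theorem for finite root systems and prove it by three
lemmas, formulated so as to cover the affine case too.
In \S3 we state the affine theorem and supply what is special to it.

\section{The case of finite root systems}

This section contains the main argument.

\subsection{Finite root systems}

Let $V$ be a Euclidean space of dimension $N\geq1$, with inner product
$\ip{\cdot}{\cdot}$ and norm $|\cdot|$.
Whenever $\ip{\alpha}{\alpha}\neq0$, put
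\begin{equation}
\label{eq:refl}
 w_\alpha(v):=v-\frac{2\ip{\alpha}{v}}{\ip{\alpha}{\alpha}}\,\alpha .
\end{equation}

\begin{defi}
A reduced finite root system of rank $N$ is a set $R\subset V\setminus\{0\}$
with the following properties.
\begin{description}
\item[(FR1)] The linear span of $R$ is $V$.
\item[(FR2)] $w_\alpha(R)=R$ for all $\alpha\in R$.
\item[(FR3)] $2\ip{\alpha}{\beta}/\ip{\alpha}{\alpha}\in\ZZ$ for all
$\alpha,\beta\in R$.
\item[(FR4)] $R$ is finite.
\item[(FR5)] $\RR\alpha\cap R=\{\pm\alpha\}$ for all $\alpha\in R$.
\end{description}
\end{defi}

Fix a linear form which vanishes at no root, and let $R^+$ consist of the roots
at which it is positive.
Let $W(R)$ be the group generated by the $w_\alpha$ with $\alpha\in R$, and let
$\rho:=\frac12\sum_{\alpha\in R^+}\alpha\neq0$.
With this notation \eqref{eq:Weyl} holds \cite[Ch.~VI, \S3.3]{Bo}.

\subsection{Statement in the finite case}
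\label{ss:Fstat}

We consider maps $m\colon V\to\NN_0$ such that
\begin{description}
\item[(F)] $m(0)=0$, and $S(m)$ is finite and spans $V$.
\end{description}

\begin{theo}[Aoki--Kawanoue]
\label{theo:F}
If $m$ satisfies \textbf{(F)}, then \textbf{(F1)} and \textbf{(F2)} are
equivalent.
\begin{description}
\item[(F1)] There are $c\in V$ and $r>0$ with $|\lambda-c|=r$ for all
$\lambda\in\Lambda(m)$.
\item[(F2)] The sets $S(m)$ and $-S(m)$ are disjoint, their union $R$ is a
reduced finite root system of rank $N$, and $m=1$ on $S(m)$.
\end{description}
\end{theo}

So that nothing has to be repeated in \S3, we allow infinite products from the
start.
Let $E$ be a finite-dimensional real vector space with a symmetric bilinear
form $\ip{\cdot}{\cdot}$, and define $w_\alpha$ by \eqref{eq:refl}.
Let $H$ be a nonempty set of linear forms on $E$ such that
\begin{description}
\item[(H)] if $\ip{\alpha}{\alpha}\neq0$, then some member of $H$ vanishes at
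$\alpha$, and $h\circ w_\alpha\in H$ for all $h\in H$.
\end{description}
Call $X\subset E$ \emph{admissible} if $\{v\in X\mid h(v)\leq C\}$ is finite
for all $h\in H$ and $C\in\RR$.
Call $m\colon E\to\NN_0$ \emph{admissible} if $m(0)=0$ and $S(m)$ is admissible.
For Theorem \ref{theo:F} one takes $E=V$ and $H=\{0\}$, and the admissible sets
are just the finite ones.

Each $h\in H$ is bounded below on an admissible set, so the real formal sums
with admissible support form a ring.
This ring contains $F(m)$ for every admissible $m$.
Indeed, only finitely many factors have $h(s)<0$, and therefore only finitely
many factors can contribute to the terms $e^\lambda$ with $h(\lambda)\leq C$.

The first lemma recovers the factors from the product.

\begin{lemm}
\label{lemm:factor}
Let $m$ and $m'$ be admissible. Then $F(m)\neq0$, and the following hold.
\begin{itemize}
\item[(a)] $F(m)\doteq F(m')$ if and only if $\overline{m}=\overline{m'}$.
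\item[(b)] If $\Lambda(m)$ lies in a coset of a subgroup $\Gamma\subset E$,
then $S(m)\subset\Gamma$.
\end{itemize}
\end{lemm}

\begin{proof}
Choose $h\in H$ and linear coordinates $x_1,\dots,x_d$, and order $E$
lexicographically by $(h,x_1,\dots,x_d)$.
An admissible set has only finitely many elements below any given vector.
Since $1-e^{s}\doteq1-e^{-s}$, we can replace the finitely many negative
$s\in S(m)$ by $-s$.
This changes $F(m)$ by a monomial, and the new map depends only on
$\overline{m}$.
The ``if'' part of (a) follows, and for the rest we may assume that $S(m)$ and
$S(m')$ consist of positive vectors.
Then $F(m)=\sum a_\lambda e^\lambda$ has lowest term $1$, and for $v>0$
\begin{equation}
\label{eq:low}
 a_v=-m(v)+\Bigl(\text{coefficient of $e^v$ in }
 \prod_{s\in S(m),\ s<v}(1-e^s)^{m(s)}\Bigr).
\end{equation}

(a) If $F(m)\doteq F(m')$, the lowest terms show that $F(m)=F(m')$.
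By \eqref{eq:low} there is no least $v$ with $m(v)\neq m'(v)$, so $m=m'$.

(b) As $0\in\Lambda(m)$, we have $\Lambda(m)\subset\Gamma$.
A least element $v$ of $S(m)\setminus\Gamma$ would have $a_v=-m(v)\neq0$ by
\eqref{eq:low}, which is impossible.
\end{proof}

\subsection{Proof in the finite case}

Assume \textbf{(F2)}.
By Lemma \ref{lemm:factor}(a), $F(m)$ is a monomial times the product
\eqref{eq:Weyl}.
Hence $\Lambda(m)$ lies on a sphere of radius $|\rho|$, which is \textbf{(F1)}.

\bigskip

For the converse we continue to work in $E$.
Consider a function
\[
 q(\lambda)=\ip{\lambda}{\lambda}+\ell(\lambda)+q(0)
 \qquad(\ell\text{ linear}).
\]
For $\ip{\alpha}{\alpha}\neq0$ put
\[
 k_\alpha(\lambda):=\frac{2\ip{\alpha}{\lambda}+\ell(\alpha)}{\ip{\alpha}{\alpha}},
 \qquad
 \sigma_\alpha(\lambda):=\lambda-k_\alpha(\lambda)\alpha
 =w_\alpha(\lambda)+\sigma_\alpha(0).
\]
Then $\sigma_\alpha$ is an involution, and
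\begin{equation}
\label{eq:line}
 q(\lambda-t\alpha)=q(\lambda)+\ip{\alpha}{\alpha}\,t\,\bigl(t-k_\alpha(\lambda)\bigr)
 \qquad(t\in\RR).
\end{equation}
Thus, if $q(\lambda)=0$, the zeros of $q$ on $\lambda+\RR\alpha$ are exactly
$\lambda$ and $\sigma_\alpha(\lambda)$.

First we pair off the terms of $F(m)=\sum a_\lambda e^\lambda$.

\begin{lemm}
\label{lemm:pair}
Let $m$ be admissible, let $q$ vanish on $\Lambda(m)$, and let $\alpha\in S(m)$
satisfy $\ip{\alpha}{\alpha}\neq0$.
Then, for every $\lambda\in\Lambda(m)$,
\[
 k_\alpha(\lambda)\in\ZZ\setminus\{0\}
 \qquad\text{and}\qquad
 a_{\sigma_\alpha(\lambda)}=-a_\lambda .
\]
In particular $\sigma_\alpha$ permutes $\Lambda(m)$.
\end{lemm}

\begin{proof}
By \textbf{(H)}, some $h\in H$ is constant on $\lambda+\RR\alpha$, so this line
meets every admissible set in a finite set.
Write $F(m)=(1-e^\alpha)G$, where $G$ is the product of the other factors.
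The part of $G$ on $\lambda+\ZZ\alpha$ is a finite sum, so the coefficients of
$F(m)$ on $\lambda+\ZZ\alpha$ add up to $0$.
Hence this coset contains a point of $\Lambda(m)$ other than $\lambda$.
By \eqref{eq:line} the only possible one is $\sigma_\alpha(\lambda)$, and both
claims follow.
\end{proof}

Next we read off the axioms.

\begin{lemm}
\label{lemm:axioms}
Under the hypotheses of Lemma \ref{lemm:pair},
\begin{itemize}
\item[(i)] $\overline{m}\circ w_\alpha=\overline{m}$;
\item[(ii)] $2\ip{\alpha}{\beta}/\ip{\alpha}{\alpha}\in\ZZ$ for all
$\beta\in S(m)$;
\item[(iii)] $m(\alpha)=1$ and $\RR\alpha\cap S(m)=\{\alpha\}$.
\end{itemize}
\end{lemm}

\begin{proof}
(i) The map $m\circ w_\alpha$ is admissible by \textbf{(H)}, and Lemma
\ref{lemm:pair} gives
\[
 F(m\circ w_\alpha)=\sum a_\lambda e^{w_\alpha(\lambda)}
 \doteq\sum a_\lambda e^{\sigma_\alpha(\lambda)}=-F(m).
\]
Apply Lemma \ref{lemm:factor}(a).

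(ii) Since $k_\alpha$ takes integer values on $\Lambda(m)$, this set lies in a
coset of the group
$\{v\in E\mid 2\ip{\alpha}{v}/\ip{\alpha}{\alpha}\in\ZZ\}$.
Apply Lemma \ref{lemm:factor}(b).

(iii) Otherwise $F(m)=(1-e^\alpha)(1-e^{t\alpha})G$, where $t\neq0$ and $G$ is
the product of the other factors.
Fix $\lambda\in\Lambda(m)$ and take the parts of $F(m)$ and $G$ on
$\lambda+\RR\alpha$, which are finite sums.
Replacing each $e^{\lambda+u\alpha}$ by the function $\exp(uz)$, we obtain
\[
 a_\lambda\bigl(1-\exp(-k_\alpha(\lambda)z)\bigr)
 =\bigl(1-\exp(z)\bigr)\bigl(1-\exp(tz)\bigr)\,g(z)
\]
with $g$ entire.
At $z=0$ the left side has a simple zero, while the right side vanishes at
least twice.
This is a contradiction.
\end{proof}

Now assume \textbf{(F1)}, and take $E=V$, $H=\{0\}$ and
$q(\lambda)=|\lambda-c|^2-r^2$.
The set $R=S(m)\cup(-S(m))=S(\overline{m})$ satisfies \textbf{(FR1)} and
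\textbf{(FR4)} by \textbf{(F)}.
Parts (i), (ii) and (iii) of Lemma \ref{lemm:axioms} give \textbf{(FR2)},
\textbf{(FR3)} and \textbf{(FR5)}, and (iii) also gives the other two
assertions of \textbf{(F2)}.
Theorem \ref{theo:F} is proved.

\section{The case of affine root systems}

The lemmas of \S2 apply here as they stand.
The new points are spanning, properness and the isotropic factors.

\subsection{Affine root systems}

Let $\wV:=\RR\oplus V$, with projections $p_1$ to $\RR$ and $p_2$ to $V$, and
let $\delta:=(1,0)$.
For $\lambda,\mu\in\wV$ and $x\in V$ put
\[
 \ip{\lambda}{\mu}:=\ip{p_2(\lambda)}{p_2(\mu)},\qquad
 \|\lambda\|:=|p_2(\lambda)|,\qquad
 f_\lambda(x):=p_1(\lambda)+\ip{p_2(\lambda)}{x}.
\]
The isotropic vectors form the line $\RR\delta$, and we call its translates
\emph{vertical}.
A vector $\alpha\notin\RR\delta$ defines a reflection of $\wV$ by
\eqref{eq:refl}.
It also defines an isometry of $V$, denoted by the same symbol:
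\[
 w_\alpha(x):=x-\frac{2f_\alpha(x)}{\|\alpha\|^2}\,p_2(\alpha).
\]
Substituting the definitions gives
\begin{equation}
\label{eq:dual}
 f_{w_\alpha(\lambda)}(x)=f_\lambda(w_\alpha(x)).
\end{equation}
For $\wR\subset\wV\setminus\RR\delta$, let $W(\wR)$ be the group of isometries
of $V$ generated by the $w_\alpha$ with $\alpha\in\wR$.
By \eqref{eq:dual} it acts on $\wV$ as well.

\begin{defi}
A reduced affine root system of rank $N$ is a set
$\wR\subset\wV\setminus\RR\delta$ with the following properties.
\begin{description}
\item[(AR1)] The linear span of $\wR$ is $\wV$.
\item[(AR2)] $w_\alpha(\wR)=\wR$ for all $\alpha\in\wR$.
\item[(AR3)] $2\ip{\alpha}{\beta}/\ip{\alpha}{\alpha}\in\ZZ$ for all
$\alpha,\beta\in\wR$.
\item[(AR4)] If $K_1,K_2\subset V$ are compact, then $w(K_1)$ meets $K_2$ for
only finitely many $w\in W(\wR)$.
\item[(AR5)] $\RR\alpha\cap\wR=\{\pm\alpha\}$ for all $\alpha\in\wR$.
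\end{description}
A subset of $\wV\setminus\RR\delta$ is irreducible if it has no partition into
two nonempty mutually orthogonal sets.
\end{defi}

We recall two classical results of Macdonald
\cite[\S\S4--6 and Theorem 8.1]{Ma}; see also \cite{Ka}.
Let $\wR$ be an irreducible reduced affine root system.
Fix a point of $V$ at which no $f_\alpha$ with $\alpha\in\wR$ vanishes, and let
$\wR^+$ consist of the roots $\alpha$ for which $f_\alpha$ is positive there.

\begin{description}
\item[(M1)]
There is a basis $\alpha_0,\dots,\alpha_N\in\wR^+$ of $\wV$ in which $\delta$
has positive coordinates, such that the $w_{\alpha_i}$ generate $W(\wR)$ and
each $w_{\alpha_i}$ permutes $\wR^+\setminus\{\alpha_i\}$.
\item[(M2)]
The set $p_2(\wR)$ is a finite root system, possibly not reduced.
The roots lying over $b\in p_2(\wR)$ form a coset of $\ZZ u_b\delta$ for some
$u_b>0$.
For $t\neq0$, let $\mult(t\delta)$ be the number of $b$ in a base of $p_2(\wR)$
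with $t\in\ZZ u_b$.
Then
\begin{equation}
\label{eq:Mac}
 \prod_{t>0}(1-e^{t\delta})^{\mult(t\delta)}\prod_{\alpha\in\wR^+}(1-e^\alpha)
 =\sum_{w\in W(\wR)}(\det w)\,e^{s(w)},
\end{equation}
where $s(w)$ is the sum of the finitely many $\alpha\in\wR^+$ with
$w(\alpha)\notin\wR^+$.
\end{description}
We write the left side of \eqref{eq:Mac} as $F(m_0)$.
Thus $m_0$ equals $1$ on $\wR^+$, equals $\mult$ on the positive multiples of
$\delta$, and vanishes elsewhere.

\subsection{Statement in the affine case}

For $m\colon\wV\to\NN_0$ write $m=m_{\re}+m_{\im}$, where $m_{\im}$ is supported
on $\RR\delta$ and $m_{\re}$ on its complement.
We consider maps $m$ such that
\begin{description}
\item[(A)] $m(0)=0$, the set $S(m)$ spans $\wV$, the set $S(m_{\re})$ is
irreducible, and $\{s\in S(m)\mid f_s(x)\leq C\}$ is finite for all $x\in V$
and $C\in\RR$.
\end{description}
Up to positive factors, the forms $\lambda\mapsto f_\lambda(x)$ are all the
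linear forms which are positive at $\delta$.
So the last requirement is the finiteness assumption of \cite{AK}.

\begin{theo}[Aoki--Kawanoue]
\label{theo:A}
If $m$ satisfies \textbf{(A)}, then \textbf{(A1)} and \textbf{(A2)} are
equivalent.
\begin{description}
\item[(A1)] There are $c\in\wV$ and $r>0$ with
$p_1(\lambda-c)=r\|\lambda-c\|^2$ for all $\lambda\in\Lambda(m)$.
\item[(A2)] The sets $S(m_{\re})$ and $-S(m_{\re})$ are disjoint, and their
union $\wR$ is an irreducible reduced affine root system of rank $N$.
Moreover $m=1$ on $S(m_{\re})$, and $m(v)+m(-v)=\mult(v)$ for all nonzero
$v\in\RR\delta$.
\end{description}
\end{theo}

\begin{rema}
In \cite{AK} the last equation is displayed for $v\in S(m_{\im})$, as a way of
saying that $m$ gives the exponents of \eqref{eq:Mac}.
It must be understood for all nonzero $v\in\RR\delta$, as it is in the proof
there, since no isotropic factor may be left out.
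\end{rema}

From now on $E=\wV$ and $H=\{\lambda\mapsto f_\lambda(x)\mid x\in V\}$.
Condition \textbf{(H)} holds by \eqref{eq:dual} and because $f_\alpha$ has a
zero when $\alpha\notin\RR\delta$.
A map satisfying \textbf{(A)} is admissible.
So is $m_0$, whose support is a finite union of progressions
$v+\NN_0u\delta$ with $u>0$.

Call a formal sum \emph{thin} if its support is admissible, nonempty, and meets
each vertical line at most once.
Under \textbf{(A1)} the sum $F(m)$ is thin.
The following lemma controls the isotropic factors.

\begin{lemm}
\label{lemm:thin}
Let $G,G'$ be thin, and let $n,n'$ be admissible maps supported on $\RR\delta$.
If $G\,F(n)\doteq G'F(n')$, then $\overline{n}=\overline{n'}$.
\end{lemm}

\begin{proof}
Absorbing a monomial into $G'$, we may assume that the two sides are equal.
Take their parts on a vertical line which meets the support of $G$.
We get $ae^{\lambda}F(n)=a'e^{\lambda'}F(n')$ with $a\neq0$, and hence
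$a'\neq0$.
Apply Lemma \ref{lemm:factor}(a).
\end{proof}

\subsection{Proof in the affine case}

Let $\wR$ be any irreducible reduced affine root system.
It is known from \cite[\S7]{Ma} that $m_0$ satisfies \textbf{(A1)}, and we
recall the usual argument.
Let $\ell$ be the linear form with $\ell(\alpha_i)=-\|\alpha_i\|^2$ for all
$i$, and let $q(\lambda)=\|\lambda\|^2+\ell(\lambda)$.
Since $w_{\alpha_i}$ negates $\alpha_i$ and permutes the other positive roots,
\[
 s(ww_{\alpha_i})=w_{\alpha_i}(s(w))+\alpha_i=\sigma_{\alpha_i}(s(w)).
\]
Starting from $s(1)=0$ and using \eqref{eq:line}, we find $q(s(w))=0$ for all
$w$.
So $q$ vanishes on $\Lambda(m_0)$ by \eqref{eq:Mac}.
As $\ell(\delta)<0$ by \textbf{(M1)}, we can write
$\ell(\lambda)=-p_1(\lambda)/r-2\ip{p_2(\lambda)}{y}$ with $r>0$ and $y\in V$.
Then $q=0$ is the equation in \textbf{(A1)} with $c=(-r|y|^2,y)$.

If $m$ satisfies \textbf{(A2)}, then $\overline{m}=\overline{m_0}$.
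By Lemma \ref{lemm:factor}(a), $\Lambda(m)$ is a translate of $\Lambda(m_0)$,
and \textbf{(A1)} follows.

\bigskip

For the converse, assume \textbf{(A1)} and put
\[
 q(\lambda):=\|\lambda-c\|^2-p_1(\lambda-c)/r,
 \qquad
 \wR:=S(m_{\re})\cup(-S(m_{\re}))=S(\overline{m})\setminus\RR\delta .
\]
Lemma \ref{lemm:axioms} applies to every $\alpha\in S(m_{\re})$, and $w_\alpha$
fixes $\delta$.
This gives \textbf{(AR2)}, \textbf{(AR3)} and \textbf{(AR5)}.
It also shows that the union is disjoint and that $m=1$ on $S(m_{\re})$.
An orthogonal partition of $\wR$ cannot separate $\alpha$ from $-\alpha$, so
$\wR$ inherits irreducibility from $S(m_{\re})$.

Two axioms remain.

\begin{lemm}
The set $\wR$ satisfies \textbf{(AR1)}.
\end{lemm}

\begin{proof}
Let $U$ be the span of $\wR$.
By \textbf{(A)} it suffices to show $S(m)\subset U$, which is clear if
$\delta\in U$.
If $\delta\notin U$, then $F(m_{\re})$ is thin, being supported on $U$.
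Lemma \ref{lemm:thin}, applied to $F(m)\cdot1=F(m_{\re})F(m_{\im})$, gives
$m_{\im}=0$.
So again $S(m)\subset U$.
\end{proof}

\begin{lemm}
The set $\wR$ satisfies \textbf{(AR4)}.
\end{lemm}

\begin{proof}
Define $\pi\colon\wV\to V$ by $\pi(\lambda):=-2r\,p_2(\lambda-c)$, and let
$X:=\pi(\Lambda(m))$.
For $\alpha\in S(m_{\re})$ we have
\[
 k_\alpha(\lambda)=\frac{2\ip{\alpha}{\lambda-c}-p_1(\alpha)/r}{\|\alpha\|^2}
 =-\frac{f_\alpha(\pi(\lambda))}{r\|\alpha\|^2},
 \qquad\text{so}\qquad
 \pi\circ\sigma_\alpha=w_\alpha\circ\pi .
\]
Hence $W(\wR)$ preserves $X$, by Lemma \ref{lemm:pair}.
On the admissible set $\Lambda(m)$ we have
$f_\lambda(0)=p_1(c)+|\pi(\lambda)|^2/(4r)$, so bounded subsets of $X$ are
finite.
By \textbf{(A)} and Lemma \ref{lemm:factor}(b), no affine hyperplane contains
$\Lambda(m)$.
Therefore $X$ contains an affine basis $x_0,\dots,x_N$ of $V$.

Take a ball of radius $D$ about $0$ which contains $K_1$, $K_2$ and all $x_i$.
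If $w\in W(\wR)$ and $w(K_1)$ meets $K_2$, then $|w(x_i)|\leq3D$, because $w$
is an isometry.
This leaves finitely many possibilities for the points $w(x_i)\in X$, and these
points determine $w$.
\end{proof}

Thus $\wR$ is an irreducible reduced affine root system of rank $N$.
Finally we compare $m$ with the map $m_0$ belonging to $\wR$.
Both satisfy \textbf{(A1)}, so $F(m)$ and $F(m_0)$ are thin.
Since $\overline{m}$ and $\overline{m_0}$ agree outside $\RR\delta$, Lemma
\ref{lemm:factor}(a) gives
\[
 F(m)\,F\bigl((m_0)_{\im}\bigr)\doteq F(m_0)\,F(m_{\im}).
\]
By Lemma \ref{lemm:thin}, $m(v)+m(-v)=\overline{m_0}(v)=\mult(v)$ for all
nonzero $v\in\RR\delta$.
This establishes \textbf{(A2)}, and Theorem \ref{theo:A} is proved.

\end{document}
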